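\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\perfd}{perfd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Complete integral closure of completions of $R^+$]{The complete integral closure of the completions of an absolute integral closure}
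\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Noetherian complete local domain of any characteristic, let $I$ be a nonzero proper ideal, and let $S$ be the $I$-adic completion of the absolute integral closure $R^+$. We determine the complete integral closure of the domain $S$: a fraction $f/g$ is almost integral over $S$ exactly when $f$ lies in the $I$-adic closure of $gS$. We then prove that $S$ is completely integrally closed if and only if $I$ is $\m$-primary and either $R/\m$ has positive characteristic or $\dim(R)\le 2$. This extends and sharpens the theorems of Heitmann and Ma on the $p$-adic completion.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian complete local domain with fraction field $K$, and let $R^+$ be its integral closure in an algebraic closure $\ol K$. When $R/\m$ has characteristic $p>0$, suitable completions of $R^+$ are big Cohen--Macaulay algebras, by Hochster--Huneke \cite{HH92} and Bhatt \cite{Bha20}. This has drawn attention to their structure as rings.

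In mixed characteristic, Heitmann \cite{Hei22} proved that the $p$-adic and the $\m$-adic completions of $R^+$ are domains. Heitmann and Ma \cite{HM} then studied almost integral elements over the $p$-adic completion $\widehat{R^+}$. They showed that $\widehat{R^+}$ is completely integrally closed in $\widehat{R^+}[1/g]$ precisely when $\widehat{R^+}/g$ is $p$-adically separated. From this they deduced that it is always completely integrally closed in $\widehat{R^+}\otimes_{R^+}\ol K$, and that it is so in its fraction field only in dimension one. The valuations in their argument were later identified by Dine \cite{Din} with the Shilov boundary of $\widehat{R^+}[1/p]$.

The results of \cite{HM} concern one ideal in one characteristic, and they do not say what the complete integral closure is. Our first theorem decides complete integral closedness for every ring and every ideal.

\begin{theoremA}
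Let $(R,\m)$ be a Noetherian complete local domain and $I$ a nonzero proper ideal. The $I$-adic completion $S$ of $R^+$ is a domain. It is completely integrally closed in its fraction field if and only if $I$ is $\m$-primary and either $\operatorname{char}(R/\m)>0$ or $\dim(R)\le2$.
\end{theoremA}

For $I=(p)$ in mixed characteristic, this is the condition $\dim(R)=1$ of \cite{HM}. Our second theorem computes the complete integral closure in all cases, including that of $\widehat{R^+}$.

\begin{theoremB}
With $R$, $I$ and $S$ as above, let $f,g\in S$ with $g\ne0$. The following are equivalent:
\begin{itemize}
\item[(a)] $f/g$ is almost integral over $S$.
\item[(b)] $f$ is integral over the ideal $(g,I^n)S$ for every $n$.
\item[(c)] $f\in (g,I^n)S$ for every $n$.
\end{itemize}
Moreover, the complete integral closure of $S$ in its fraction field is itself completely integrally closed.
\end{theoremB}

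The implication (c)$\Rightarrow$(a) is the elementary \cite[Lemma 4.5]{HM}, and the substance of Theorem B is the converse. The last assertion is not formal, since complete integral closure is not an idempotent operation in general. Theorem B also extends the criterion of Heitmann and Ma for $S[1/g]$ to all $R$ and $I$; see Corollary~\ref{cor:closure}.

The difficulty is that a nonzero $g\in S$ can have infinite value at some Rees valuations of $IR^+$. We use Izumi's theorem to show that the Galois conjugates of an almost integral element vary continuously, which allows us to approximate the element even at those valuations. We then remove the poles of the approximations on a blowup, and descend to $R^+$ by Bhatt's vanishing theorem.

Section 2 contains the valuation theory. Section 3 carries out the argument on the blowup, ending with the extension result Proposition~\ref{prop:extension}. Theorems A and B are proved in Section 4.

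\section{Preliminaries}

We assume throughout that $R$ is normal and not a field. The completions we study depend only on $R^+$ and on the radical of $IR^+$, so normalizing is harmless. For the same reason we may replace $R$ by a regular subring over which it is finite when we study the $\m$-adic completion.

A \emph{level} is a normal module-finite extension $T$ of $R$ inside $R^+$. We write $K_T=\Frac(T)$ and $G_T=\Aut(R^+/T)$. For an abelian group $M$ we write $M_\Q=M\otimes\Q$. The letter $J$ always denotes a nonzero proper ideal of some level, and the levels considered together with $J$ are assumed to contain that one.

\subsection{Completions}
Let $\ol{J^n}$ be the integral closure of $J^nR^+$. We set
\[
S_J=\varprojlim_n R^+/J^nR^+,\qquad U_J=\varprojlim_n R^+/\ol{J^n},\qquad B=U_\m .
\]
We have $S_J/J^nS_J=R^+/J^nR^+$ by \cite[Tag 05GG]{Sta}, and $S_J=U_J$ if $J$ is principal. For $z$ in $S_J$ or $U_J$, we write $z_n\in R^+$ for a representative of $z$ modulo $J^nR^+$ or $\ol{J^n}$ respectively.

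By a theorem of Rees \cite[Corollary 9.2.1]{SH}, for fixed $T$ and $n$ we have $\ol{J^N}\cap T\subseteq J^nT$ for $N\gg0$. If $\operatorname{char}(K)=0$, let $\tr_T\colon\ol K\to K_T$ be the normalized trace, which sends an element to the average of its conjugates. Then
\begin{equation}\label{eq:trace}
\tr_T\big(J^nR^++\ol{J^N}\big)\subseteq J^nT_\Q\qquad\text{for } N\gg0 .
\end{equation}
In particular, if $\Q\subseteq R$, then $\tr_T$ extends by continuity to a $T$-linear retraction $B\to T$.

\subsection{Valuations}
A \emph{divisorial valuation} of $T$ is a positive multiple of the order of vanishing along a prime divisor on a normal scheme that is projective and birational over $T$. For such a valuation $v$, let $X_v$ be the set of its extensions to $\ol K$. This is a profinite space on which $G_T$ acts transitively. The sets $X_{v'}$, for extensions $v'$ of $v$ to higher levels, form a basis of its topology. Put $\nu_v(z)=\min_{w\in X_v}w(z)$. If $Z^r+a_1Z^{r-1}+\dots+a_r$ is the minimal polynomial of $z$ over $K_T$, its Newton polygon gives
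\begin{equation}\label{eq:newton}
\nu_v(z)=\min_j v(a_j)/j .
\end{equation}

We normalize the Rees valuations $v$ of $JT$ by $v(J)=1$, and set $X_J=\bigcup_vX_v$ and $\nu_J=\min_v\nu_v$. These do not depend on $T$. We have $\ol{J^n}=\{z\in R^+:\nu_J(z)\ge n\}$, so $U_J$ is the completion of $R^+$ for $\nu_J$.

We use Izumi's theorem in the following form \cite{Ree89,HS}: on an excellent normal local domain, any two divisorial valuations centered at the maximal ideal are bounded by constant multiples of each other.

\begin{lemma}\label{lem:izumi}
Let $v,v'$ be divisorial valuations of $T$, and suppose the center of $v$ is contained in the center of $v'$. Then there is $\lambda>0$ with $\nu_v\le\lambda\nu_{v'}$ on $R^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:newton}, it is enough to prove $v\le\lambda v'$ on $T$. We may assume that $v$ is the order along a prime divisor $E\subseteq Y$. Choose $y\in E$ over the center $P$ of $v'$, and put $O=\cO_{Y,y}$. By Rees's degree formula \cite{Ree61}, the multiplicity of $O/aO$ for $a\neq0$ is $\sum d_iv_i(a)$, where the $v_i$ are the Rees valuations of the maximal ideal of $O$ and the $d_i$ are constants. This multiplicity is at least $v(a)$ by the associativity formula. Each $v_i$ is divisorial with center $P$ on $T$, so Izumi's theorem for $T_P$ finishes the proof.
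\end{proof}

If $v(J)>0$, each $w\in X_v$ extends by continuity to a map $U_J\to[0,\infty]$. For $g\in U_J$, the function $w\mapsto w(g)$ is continuous on $X_v$, and it is locally constant where it is finite. The next lemma is a version of Heitmann's theorem \cite{Hei22}.

\begin{lemma}\label{lem:domain}
The map $U_J\to B$ is injective. If $0\ne g\in U_J$ and $v$ is divisorial with $v(J)>0$, then $\{w\in X_v:w(g)<\infty\}$ is open and dense. In particular, $U_J$ is a domain.
\end{lemma}

\begin{proof}
If $z$ is in the kernel, then $z_n\in\ol{J^n}+\ol{\m^j}$ for all $j$. Take a level containing $z_n$. Every discrete valuation $v$ centered at its maximal ideal satisfies $v(z_n)\ge nv(J)$. Hence $z_n\in\ol{J^n}$ by the valuative criterion \cite[Theorem 6.8.3]{SH}, and $z=0$.

Let $v'$ extend $v$ to a higher level. Lemma~\ref{lem:izumi} gives $\nu_{v'}\le\lambda\nu_\m$ on $R^+$, and hence on $U_J$. Since $\nu_\m(g)<\infty$, some $w\in X_{v'}$ has $w(g)<\infty$. This proves density. The last statement follows because two dense open sets meet.
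\end{proof}

Thus $U_I\subseteq U_J\subseteq B$ whenever $I\subseteq J$.

\subsection{Complete integral closure}
An element $u$ of the fraction field of a domain $C$ is \emph{almost integral} over $C$ if there is $0\ne h\in C$ with $hu^k\in C$ for all $k\ge0$. These elements form a ring, the \emph{complete integral closure} of $C$. Let $D_J$ be the complete integral closure of $U_J$. The group $G_T$ acts on $D_J$, and $D_I\subseteq D_J$ if $I\subseteq J$.

Let $u\in\Frac(U_J)$ and $v(J)>0$. We put $w(u)=w(f)-w(g)$ whenever $u=f/g$ and $w(g)<\infty$. By Lemma~\ref{lem:domain} this defines a continuous function on a dense open subset of $X_v$. We define $\nu_v(u)$ as its infimum, which can be computed on any dense subset, and we define $\nu_J(u)$ accordingly. Note that $\nu_J(u)=\infty$ only for $u=0$.

If $u\in D_J$, then $\nu_v(u)\ge0$. Moreover, \emph{the inequality of Lemma~\ref{lem:izumi} holds on $D_J$ when $v(J)>0$}. Indeed, it holds on $U_J$ by continuity. If $hu^k\in U_J$ for all $k$, and $w\in X_{v'}$ has $w(h)<\infty$, then
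\[
k\,\nu_v(u)\le\nu_v(hu^k)\le\lambda\big(w(h)+k\,w(u)\big),
\]
and we divide by $k$ and let $k\to\infty$.

\begin{lemma}\label{lem:approx}
Let $u=f/g\in D_J$ with $f,g\in U_J$. Suppose that $\sqrt{JT}$ is the intersection of the centers of divisorial valuations $v_1,\dots,v_s$ of $T$, and that $w(g)<\infty$ for all $w\in\bigcup_iX_{v_i}$. Then for every $n$ there is $z\in\ol K$ with $\nu_J(u-z)\ge n$.
\end{lemma}

\begin{proof}
By compactness, $w(g)\le M$ on the $G_T$-stable set $\bigcup X_{v_i}$ for some $M$. Let $T'\supseteq T$ be a level containing $f_N$ and $g_N$. For $\gamma\in G_{T'}$,
\[
\nu_{v_i}(\gamma u-u)=\nu_{v_i}\Big(\frac{g\,\gamma f-f\,\gamma g}{g\,\gamma g}\Big)\ge Nv_i(J)-2M .
\]
The center of each Rees valuation of $JT$ contains the center of some $v_i$. Applying Lemma~\ref{lem:izumi} over $T$ to $\gamma u-u\in D_J$, we can therefore fix $N$ and $T'$ so that
\[
\nu_J(\gamma u-u)\ge n\qquad\text{for all }\gamma\in G_{T'} .
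\]

Let $w\in X_J$. Its $G_{T'}$-orbit is open, so Lemma~\ref{lem:domain} gives $\gamma\in G_{T'}$ with $w(\gamma g)<\infty$. For $l\gg0$, the element $z_w=\gamma f_l/\gamma g_l\in\ol K$ satisfies $w'(\gamma u-z_w)\ge n$ for all $w'$ near $w$. Hence $\nu_{v'}(u-z_w)\ge n$ for some neighborhood $X_{v'}$ of $w$.

By compactness, there is a level $T''$ such that for each Rees valuation $v'$ of $JT''$ some $z_{v'}\in K_{T''}$ satisfies $\nu_{v'}(u-z_{v'})\ge n$. Weak approximation for these finitely many valuations produces $z$.
\end{proof}

\section{Blowups and an extension theorem}

In this section we show that an element of $D_J$ satisfying the conclusion of Lemma~\ref{lem:approx} lies in $U_J$. We rely on the following vanishing theorems.

\begin{theorem}[{\cite{HH92}, \cite[Theorem 1.5]{Bha12}, \cite[Theorems 3.1 and 5.1]{Bha20}}]\label{thm:bhatt}
\leavevmode
\begin{enumerate}
\item If $(O,\mathfrak n)$ is an excellent normal local domain of residue characteristic $p>0$, then $H^i_{\mathfrak n}(O^+)=0$ for $i<\dim(O)$.
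\item Let $Y$ be proper over a Noetherian ring $T$. If $p=0$ in $T$, some finite surjective $Y'\to Y$ kills $H^{>0}(Y,\cO_Y)$. If $T$ and $Y$ are $p$-torsion free, there is a finite surjective $Y'\to Y$ such that $R\Gamma(Y,\cO_Y/p)\to R\Gamma(Y',\cO_{Y'}/p)$ factors through $H^0(Y',\cO_{Y'})/p$.
\end{enumerate}
\end{theorem}

A \emph{model} is a normal integral scheme $Y$, projective and birational over some level, on which $J\cO_Y$ is invertible. Models form a cofiltered system. For $m\geq 0$ put
\[
H^i(J^m)=\varinjlim_YH^i(Y,J^m\cO_Y),
\]
so that $H^0(J^m)=\ol{J^m}$. The last assertion of the next lemma is also a consequence of known Brian\c con--Skoda theorems for $R^+$; see \cite{Hei97,RS}.

\begin{lemma}\label{lem:pro}
For every $n$ and all $N\gg n$, the maps
\[
\ol{J^N}/J^NR^+\to\ol{J^n}/J^nR^+\qquad\text{and}\qquad H^1(J^N)\to H^1(J^n)
\]
factor through $\Q$-vector spaces. Consequently, if $\operatorname{char}(K)=0$, then for $N\gg n$:
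\begin{itemize}
\item[(a)] $\ol{J^N}\cap J^NR^+_\Q\subseteq J^nR^+$;
\item[(b)] $(\ol{J^N})_\Q\subseteq\ol{J^n}+J^nR^+_\Q$.
\end{itemize}
If $\operatorname{char}(R/\m)=p>0$ and $p\in\sqrt J$, then $S_J=U_J$.
\end{lemma}

\begin{proof}
Let $\mathcal C=\varinjlim_YR\Gamma(Y,\cO_Y)$, and let $\mathcal C'$ be the cone of $R^+\to\mathcal C$. Every finite cover of a model is dominated by a model. So by Theorem~\ref{thm:bhatt}(2), every prime number acts invertibly on the cohomology of $\mathcal C'$. (In characteristic $p$ this says $\mathcal C'=0$.)

Write $J=(x_1,\dots,x_r)\subseteq T$, and let $\mathcal K_m$ be the Koszul complex on $x_1^m,\dots,x_r^m$ over $T$. Let $F_m=[\wedge^rT^r\to\dots\to\wedge^1T^r]$ be obtained by dropping its last term, with $\wedge^1T^r$ placed in degree $0$. On any model, the cohomology sheaves of the cone of $F_m\otimes\cO_Y\to J^m\cO_Y$ are the sheaves $H_j(\mathcal K_m\otimes\cO_Y)$ for $1\le j\le r$.

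The transition map from $2m$ to $m$ is zero on these sheaves. Indeed, if $\varpi$ generates $J$ locally, then the image of a cycle is $\varpi^m$ times a cycle, and $\varpi^m$ kills the Koszul homology. By the hypercohomology spectral sequence, the maps
\[
H^i(F_m\otimes_T\mathcal C)\to H^i(J^m)
\]
form an isomorphism of pro-systems in $m$.

The complex $F_m\otimes R^+$ has no positive cohomology, and its $H^0$ maps onto $(x_1^m,\dots,x_r^m)R^+\subseteq\ol{J^m}$. These ideals are cofinal with the $J^mR^+$. We obtain isomorphisms of pro-systems
\[
\{\ol{J^m}/J^mR^+\}\cong\{H^0(F_m\otimes\mathcal C')\},\qquad
\{H^1(J^m)\}\cong\{H^1(F_m\otimes\mathcal C')\}.
\]
The groups on the right are $\Q$-vector spaces, which proves the first statement.

A map that factors through a $\Q$-vector space kills torsion, and its image lies in a divisible subgroup. This gives (a) and (b). If $p\in\sqrt J$, a power of $p$ kills $\ol{J^n}/J^nR^+$. The first map is then zero, so $\ol{J^N}\subseteq J^nR^+$.
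\end{proof}

\begin{lemma}\label{lem:glue}
The natural map $U_J\to\varprojlim_m\varinjlim_YH^0(Y,\cO_Y/J^m\cO_Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
There are exact sequences
\[
0\to R^+/\ol{J^m}\to\varinjlim_YH^0(Y,\cO_Y/J^m\cO_Y)\to H^1(J^m).
\]
A compatible family of sections has compatible images $\xi_m\in H^1(J^m)$, and we must show that these vanish. By Lemma~\ref{lem:pro}, it is enough to show that each $\xi_m$ is $\mathbb Z$-torsion. We may therefore assume $\operatorname{char}(K)=0$.

Fix $m$, and choose a level $T$ such that the $m$-th section is defined on a model birational to $\Spec(T)$. Let $H^1_T(J^M)$ be the colimit over such models only. Their normalizations in finite extensions of $K_T$ are cofinal among all models, by flattening. So the normalized trace gives retractions $H^1(J^M)_\Q\to H^1_T(J^M)_\Q$, compatible in $M$.

By resolution of singularities \cite{Tem}, the models $Y$ over $T$ with $Y_\Q$ regular are cofinal. A projective birational map $\pi$ of regular excellent schemes satisfies $R\pi_*\cO=\cO$ \cite{CR}. Hence, for one such $Z=Y_\Q$, we have $H^1_T(J^M)_\Q=H^1(Z,J^M\cO_Z)$ for all $M$.

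It follows that the class of $\xi_m$ in the finite $T_\Q$-module $H=H^1(Z,J^m\cO_Z)$ comes from $H^1(Z,J^M\cO_Z)$ for every $M\geq m$. By \cite[Corollaire 3.3.2]{EGA} these images define the $J$-adic topology of $H$, so the class lies in $\bigcap_MJ^MH$. It is also killed by $J^m$. By the Artin--Rees lemma it is zero.
\end{proof}

We turn to the local statements that will remove poles, starting in characteristic zero.

\begin{lemma}\label{lem:char0}
If $\Q\subseteq R$, then $D_\m=B$.
\end{lemma}

\begin{proof}
We may assume that $R$ is regular. Write $\nu=\nu_\m$, and let $L$ be the completion of $\ol K$ for $\nu$. Every nonzero $g\in B$ is finite on some basic open subset of $X_\m$, so Lemma~\ref{lem:approx} applies to all elements of $D_\m$. Thus $D_\m$ embeds in $L$. Let $D$ be its closure, a $G_R$-stable subring on which $\nu\ge0$.

Let $L_T$ be the closure of $K_T$ in $L$. The trace does not decrease $\nu$, so it extends to $\tr_T\colon L\to L_T$, and $\tr_T(u)\to u$ as $T$ grows. Approximating $u$ by elements of $\ol K$ shows that $\tr_T(u)$ is a limit of averages of finitely many conjugates of $u$. Hence $\tr_T(D)\subseteq D\cap L_T$. Since $B$ is the closure of $R^+$, it suffices to prove $D\cap L_T=T$ for every $T$.

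First let $T=R$, and let $0\ne a\in D\cap L_R$. Then $m=\nu(a)$ is a nonnegative integer. Choose $b,c\in R$ and $u\in D_\m$ with $\nu(a-b/c)>m$ and $\nu(a-u)>m$. Choose $0\neq h\in B$ with $hu^k\in B$ for all $k$. In the associated graded ring $\gr_\nu B=\gr_\nu R^+$ we get
\[
\ini(c)^k\ini(hu^k)=\ini(b)^k\ini(h)\qquad\text{for all }k .
\]
This ring is reduced. It is torsion free over the polynomial ring $P=\gr_\nu R$, and integral over $P$ by \eqref{eq:newton}. Modulo a minimal prime avoiding $\ini(h)$, we obtain an integral extension domain of $P$ over which $\ini(b)/\ini(c)$ is almost integral. Extending the valuations of the height one primes of $P$ to this domain, we see that $\ini(b)/\ini(c)\in P$. So there is $a_0\in\m^m$ with $\nu(a-a_0)\ge m+1$. Repeating with $a-a_0$ and using that $R$ is complete, we find $a\in R$.

For general $T$, choose a $K$-basis $e_i\in T$ of $K_T$, with dual basis $e_i^*$ for $\tr_R$. Each $a\in D\cap L_T$ equals $\sum\tr_R(e_ia)e_i^*$, which lies in $\sum Re_i^*$ by the first case. So $D\cap L_T$ is a subring of $K_T$ that is finite over $R$ and contains $T$. It equals $T$.
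\end{proof}

In mixed characteristic, the next lemma produces test elements from almost purity, as in \cite{CLMST} and \cite[Section 3]{HM}. The latter obtains the roots of $p$ as test elements. We need the whole maximal ideal, and for this we add a theorem of Gabber.

\begin{lemma}\label{lem:local}
Suppose that $\Q\subseteq R$ or $\dim(R)=2$. Let $c,\varpi\in\m$ be a regular sequence and $n\ge2$. Then
\[
(c,\varpi^n)D_\m\cap R\subseteq(c,\varpi^{n-1})R^+ .
\]
\end{lemma}

\begin{proof}
Let $b$ belong to the left side. If $\Q\subseteq R$, apply Lemma~\ref{lem:char0} and the retraction $B\to R$. Otherwise $\dim(R)=2$, the residue characteristic is $p>0$, and $B=S_\m$ by Lemma~\ref{lem:pro}.

Suppose $R$ has characteristic $p$. There is $0\neq h\in B$ with $hb^q\in(c^q,\varpi^{nq})B$ for all powers $q$ of $p$. Fix $w\in X_\m$ with $w(h)<\infty$. For each $q$ and all $l\gg0$, we have $h_l^{1/q}b\in(c,\varpi^n)R^+$ and $w(h_l^{1/q})=w(h)/q$. Thus elements of arbitrarily small value multiply $b$ into $(c,\varpi^n)R^+$. By \cite[Theorem 3.1]{HH91}, this puts $b$ in the tight closure of $(c,\varpi^n)$. For parameter ideals, tight closure equals plus closure \cite[Theorem 5.1]{Smi}, so $b\in(c,\varpi^n)R^+$.

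Now suppose $R$ has mixed characteristic. Put
\[
H=H^2_\m(R^+)=H^2_\m(B),\qquad\mathcal N=\ker\big(H\to H^2_\m(D_\m)\big).
\]
The class $[b/(c\varpi^n)]$ lies in $\mathcal N$, and $c,\varpi$ is a regular sequence on $R^+$. It therefore suffices to prove that $\m_{R^+}\mathcal N=0$.

\smallskip\noindent
\emph{Step 1. If $A'\subseteq R^+$ is a complete regular local ring over which some level is finite, then $H^2_{\m_{A'}}(A')\to H^2_\m(D_\m)$ is injective.} (Compare Hochster's results on solid closure in dimension two \cite{Hoc}.)

Let $\m_{A'}=(x,y)$. If the map is not injective, it kills the socle. So $(xy)^e=a_1x^{e+1}+a_2y^{e+1}$ for some $e$ and some $a_1,a_2\in D_\m$. Put $\alpha=a_1/y^e$ and $\beta=a_2/x^e$. Then $\alpha x+\beta y=1$, so both $\alpha$ and $\beta$ lie in $B[a_1,a_2][1/x]\cap B[a_1,a_2][1/y]$.

Normal finite extensions of $A'$ are free, so $R^+$ is flat over $A'$, and so is its completion $B$ \cite[Tag 0912]{Sta}. Hence $B[1/x]\cap B[1/y]=B$. Choose $0\neq h\in B$ with $hB[a_1,a_2]\subseteq B$. Then $hB[\alpha,\beta]\subseteq B$, and $h=h(\alpha x+\beta y)^k\in(x,y)^kB$ for all $k$. This is a contradiction.

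\smallskip\noindent
\emph{Step 2. Test elements from one normalization.}
Let $\eta\in\mathcal N$ come from a level $T$. Suppose $T$ is finite over a subring $A=V[[x]]$, where $V$ is a complete discrete valuation ring, and $T[1/\delta]$ is \'etale over $A[1/\delta]$ for some $0\neq\delta\in A$.

Let $A_\infty$ be the $(p,x)$-adic completion of the union of the rings $V'[[x^{1/p^e}]]\subseteq R^+$, where $e\geq0$ and $V'$ runs over the finite normal extensions of $V$. The completion of a perfectoid ring along a finitely generated ideal containing $p$ is perfectoid \cite[Proposition 2.1.11]{CS}. Hence $A_\infty\to B$ is a map of perfectoid rings. Let $\mathfrak d$ be the kernel of the surjection $A_\infty\to(A_\infty/\delta)_{\perfd}$ \cite[Theorem 7.4]{BS}. We claim that $\mathfrak d^2\eta=0$.

Passing to the Galois closure, we may assume that $T[1/\delta]$ is a Galois cover of $A[1/\delta]$ with group $\Gamma$. The ring $T_\infty=(T\otimes_AA_\infty)_{\perfd}$ has a $\Gamma$-action and a natural map $\rho\colon T_\infty\to B$. By almost purity \cite[Theorem 10.9]{BS}, it is a $\mathfrak d$-almost $\Gamma$-Galois cover of $A_\infty$. In particular, for every $m$, the ideal $\mathfrak d$ kills the cokernels of
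\[
A_\infty\to T_\infty^\Gamma\qquad\text{and}\qquad
T_\infty\otimes_{A_\infty}T_\infty\to\prod_{\gamma\in\Gamma}T_\infty/p^m,\quad a\otimes a'\mapsto(a\,\gamma a')_\gamma .
\]
Write $\eta=[y/(px)^m]$ with $y\in T$, and let $\epsilon,\epsilon'\in\mathfrak d$. Choose $\sum a_i\otimes a_i'$ mapping to $(\epsilon,0,\dots,0)$, and put $y_i=\sum_\gamma\gamma(a_i'y)\in T_\infty^\Gamma$. Then $\epsilon y\equiv\sum a_iy_i$ modulo $p^m$. Therefore $\epsilon\eta=\sum\rho(a_i)\eta_i$, where
\[
\eta_i=[\rho(y_i)/(px)^m]=\sum_\gamma\rho(\gamma a_i')\,[\gamma y/(px)^m].
\]
Since $\mathcal N$ is a $B$-submodule stable under $\Aut(R^+/A)$, we have $\eta_i\in\mathcal N$. On the other hand, $\epsilon'\eta_i$ comes from $H^2_{(p,x)}(A_\infty)$, and hence from one of the regular rings $V'[[x^{1/p^e}]]$. By Step 1, $\epsilon'\eta_i=0$. This proves the claim.

\smallskip\noindent
\emph{Step 3. Varying the normalization.}
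Let $\eta\in\mathcal N$. By Gabber's theorem \cite[Expos\'e IV, Th\'eor\`eme 4.2.2]{ILO}, every level is contained in a level $T$ that admits a pair $(A,\delta)$ as in Step 2 with $p,\delta$ having no common height one prime. Choose such a $T$ from which $\eta$ comes.

If $P$ is a minimal prime of $\delta T$, then $p\notin P$ and $T_P$ is regular. For such a prime, \cite[Theorem 0.1]{Hei21} provides another pair $(A_P,\delta_P)$ for $T$ with $\delta_P\notin P$. We thus have finitely many pairs whose elements $\delta_i$ generate an ideal containing a power of $\m_T$. Let $\mathfrak d_i$ be the corresponding ideals, and put $\mathfrak a=\sum\mathfrak d_iB$.

The $p$-adic completion of $B/\mathfrak a$ is an iterated completed tensor product of perfectoid rings. It is therefore perfectoid \cite[Proposition 2.1.11]{CS}, and so reduced. Hence $\m_{R^+}\subseteq\mathfrak a+p^mB$ for every $m$. By Step 2, a power of $\mathfrak a$ kills $\eta$, and so does a power of $p$. Since $\m_{R^+}$ is idempotent, $\m_{R^+}\eta=0$.
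\end{proof}

We can now prove the extension result.

\begin{proposition}\label{prop:extension}
Let $u\in D_J$. If for every $n$ there is $z\in\ol K$ with $\nu_J(u-z)\ge n$, then $u\in U_J$.
\end{proposition}

\begin{proof}
Choose $0\ne h\in U_J$ with $hu^k\in U_J$ for all $k$. Fix $n\ge2$ and $z$ as in the statement, with $z\in K_T$. Let $Y$ be the normalized blowup of $JT$. The components of $V(J)\subseteq Y$ correspond to the Rees valuations of $JT$. Let $\Spec(C)\subseteq Y$ be an affine open with $JC=\varpi C$. Since $\nu_J(z)\ge0$, we can write $z=b/c$ with $b,c\in C$ and $c$ in no minimal prime of $\varpi$.

\begin{claim}
We have $b\in(c,\varpi^{n-1})C^+$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not. Let $\mathfrak q$ be minimal in the support of the $C$-submodule of $C^+/(c,\varpi^{n-1})$ generated by $b$, and put $O=C_{\mathfrak q}$. By normality, $c,\varpi$ is a regular sequence on $O$ and on $O^+$. Also $H^0_{\mathfrak q}(O^+/(c,\varpi^{n-1}))\ne0$. By Theorem~\ref{thm:bhatt}(1), either $\Q\subseteq O$ or $\dim(O)=2$. So Lemma~\ref{lem:local} applies to the completion $R'$ of $O$, which is a normal domain. We mark the objects attached to $R'$ with a prime.

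A $K_T$-embedding $\iota\colon\ol K\to\ol{\Frac(R')}$ induces a map $U_J\to U'_{(\varpi)}$. Since $O\to R'$ is flat, we have $w'\circ\iota\in X_J$ for every $w'\in X'_{(\varpi)}$. By Lemma~\ref{lem:domain}, after composing $\iota$ with an element of $G_T$ we may assume $w'(\iota h)<\infty$ for one such $w'$. In particular $\iota(h)\ne0$.

Put $u'=\iota(hu)/\iota(h)$. Then $\iota(h)u'^k=\iota(hu^k)$ for all $k$. For each $w'\in X'_{(\varpi)}$ with $w'(\iota h)<\infty$, we have $w'(cu'-b)\ge\nu_J(u-z)\ge n$. These $w'$ are dense, so
\[
\iota(h)(cu'-b)^k\in\varpi^{nk}U'_{(\varpi)}\qquad\text{for all }k .
\]
Hence $u'$ and $(cu'-b)/\varpi^n$ both lie in $D'_{(\varpi)}\subseteq D'_{\m'}$, and so $b\in(c,\varpi^n)D'_{\m'}$. Lemma~\ref{lem:local} gives $b\in(c,\varpi^{n-1})R'^+$.

Because $O$ is excellent and normal, $\mathfrak bR'^+\cap O=\mathfrak bO^+\cap O$ for every ideal $\mathfrak b\subseteq O$; see \cite[Proposition 5.10]{Smi} and \cite[Proposition 3.10]{DT}. Thus $b\in(c,\varpi^{n-1})O^+$, contrary to the choice of $\mathfrak q$.
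\end{proof}

Write $b\equiv ca_C$ modulo $\varpi^{n-1}C^+$ with $a_C\in C^+$. Then $w(u-a_C)\ge n-1$ for a dense set of the $w\in X_J$ that are centered on $\Spec(C)$.

Cover $Y$ by finitely many such charts, and normalize it in a finite extension containing all the $a_C$. On a normal scheme, membership in an invertible ideal is tested at the generic points of its zero locus. So the $a_C$ glue to a section of $\cO/J^{n-1}\cO$, and these sections are compatible as $n$ varies. By Lemma~\ref{lem:glue} they come from an element $a\in U_J$. Then $\nu_J(u-a)=\infty$, so $u=a$.
\end{proof}

\begin{corollary}\label{cor:B}
In every characteristic, $B$ is completely integrally closed.
\end{corollary}

\begin{proof}
Let $f/g\in D_\m$. There are a level $T$ and a Rees valuation $v$ of $\m T$ such that $g$ is finite on $X_v$. The center of $v$ is $\m_T$, so Lemma~\ref{lem:approx} and Proposition~\ref{prop:extension} apply.
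\end{proof}

\section{The main results}

\noindent\textbf{Notation}: In this section $I$ is a nonzero proper ideal of $R$ and $S=S_I$. For $z\in S$, the element $z_n\in R^+$ represents $z$ modulo $I^nS$.

\medskip

Theorem B is contained in the following result and Corollary~\ref{cor:closure}.

\begin{theorem}\label{thm:main}
The map $S\to B$ is injective, so $S$ is a domain. For $f,g\in S$ with $g\ne0$, the following are equivalent:
\begin{enumerate}
\item[(1)] $f/g$ is almost integral over $S$.
\item[(1$'$)] $g(f/g)^k\in S$ for all $k\geq 0$.
\item[(2)] $f\in gB$.
\item[(3)] $f$ is integral over $(g,I^n)S$ for every $n$.
\item[(4)] $f\in(g,I^n)S$ for every $n$.
\end{enumerate}
\end{theorem}

The proof uses four lemmas. The first and the last compare $S$ with $U_I$, and are not needed when these rings agree, as they do for $I=(p)$. In both we use the following observation. If $\operatorname{char}(K)=0$ and $\mathfrak b\subseteq R^+$ is a $G_T$-stable ideal, then
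\begin{equation}\label{eq:stable}
\mathfrak b\subseteq\sqrt{(\mathfrak b\cap T)R^+},
\end{equation}
because the nonleading coefficients of the minimal polynomial of an element of $\mathfrak b$ lie in $\mathfrak b\cap T$.

\begin{lemma}\label{lem:support}
Suppose $\operatorname{char}(K)=0$. Let $g\in S$ and $Q\in\Spec(R^+)$. If $w(g)=\infty$ for every $w\in X_I$ whose center is contained in $Q$, then $g_n\in I^nR^+_Q$ for all $n$. In particular, $S\to U_I$ is injective.
\end{lemma}

\begin{proof}
Let $T'$ be a level containing $g_N$. By going up and conjugation, each Rees valuation $v$ of $IT'$ with center in $Q\cap T'$ has an extension with center in $Q$. Hence $v(g_N)\ge N$ for all such $v$. This shows that $g_N\in\ol{I^N}R^+_Q$ for all $N$.

Given $n$, use Lemma~\ref{lem:pro}(a) to choose $l\ge n$ with $\ol{I^l}\cap I^lR^+_\Q\subseteq I^nR^+$. Let $T$ be a level containing $g_l$. For $N\ge l$ we have $g_l\in(I^lR^++\ol{I^N})_Q$. By \eqref{eq:stable} there is $s\in T\setminus Q$ with
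\[
sg_l\in I^lR^++\ol{I^N}\subseteq\ol{I^l}.
\]
For $N\gg0$, \eqref{eq:trace} also gives $sg_l\in I^lT_\Q$. Therefore $sg_l\in I^nR^+$. The last assertion is the case $Q=\m_{R^+}$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If condition \textup{(3)} of Theorem~\ref{thm:main} holds, then $f/g\in D_I$.
\end{lemma}

\begin{proof}
Reducing an equation of integral dependence modulo a high power of $I$, we see that $f_m$ is integral over $(g_m,I^m)R^+$. Choose a model $Y$ over a level containing $f_m,g_m$ on which $\mathfrak b=(g_m,I^m)\cO_Y$ is invertible. Then $f_m\in\mathfrak b$ by normality.

Fix $k\ge1$. Define a section $\sigma_m$ of $\cO_Y/I^m\cO_Y$ to be $g_m(f_m/g_m)^k$ on the open set where $g_m$ generates $\mathfrak b$, and $0$ on the open set where $\mathfrak b=I^m\cO_Y$. These sets cover $Y$, and the definitions agree on their intersection.

For $M\ge m$, we check that $\sigma_M\equiv\sigma_m$ modulo $I^m$ in each local ring of a common model. If $g_m\in I^m$ there, both sections vanish modulo $I^m$. Otherwise $g_M$ is a unit multiple of $g_m$, both sections are given by the first formula, and the congruence follows from
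\[
g_m\Big(\frac{f_M}{g_M}-\frac{f_m}{g_m}\Big)=(f_M-f_m)-(g_M-g_m)\frac{f_M}{g_M}\in I^m .
\]
By Lemma~\ref{lem:glue}, the $\sigma_m$ define $\sigma\in U_I$. We have $g^{k-1}\sigma=f^k$, since this holds in each $\cO_Y/I^m\cO_Y$. So $g(f/g)^k\in U_I$ for all $k$.
\end{proof}

\begin{lemma}\label{lem:closureU}
If $f,g\in U_I$ and $u=f/g\in D_I$, then for every $N$ there is $a\in R^+$ with $\nu_I(f-ga)\ge N$.
\end{lemma}

\begin{proof}
We may assume $N>\nu_I(g)$. Let $T$ be a level containing $g_N$. Let $v_1,\dots,v_s$ be the Rees valuations of $IT$ with $v_i(g_N)<N$, and let $J\supseteq IT$ be the intersection of their centers. Then $g$ is finite on each $X_{v_i}$, and $u\in D_J$. By Lemma~\ref{lem:approx} and Proposition~\ref{prop:extension}, $u\in U_J$.

Choose $a\in R^+$ with $\nu_{v_i}(u-a)\ge N$ for all $i$. Then $w(f-ga)\ge N$ for $w\in\bigcup X_{v_i}$. Every other $w\in X_I$ has $w(g)\ge N$. It also has $w(f)\ge w(g)$, since this inequality holds on a dense subset of $X_I$. So $w(f-ga)\ge N$ for all $w\in X_I$.
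\end{proof}

\begin{lemma}\label{lem:closureS}
Let $f,g\in S$ with $g\ne0$. If there are $a_N\in R^+$ with $\nu_I(f-ga_N)\ge N$ for all $N$, then $f\in(g,I^n)S$ for every $n$.
\end{lemma}

\begin{proof}
If $\operatorname{char}(K)>0$, this follows from Lemma~\ref{lem:pro}. Assume $\operatorname{char}(K)=0$ and fix $n$. Choose $l\ge n$ with $\ol{I^l}\cap I^lR^+_\Q\subseteq I^nR^+$ and $g\notin I^lS$. Let $T_0$ be a level containing $g_l$, and put $J=(I^lR^+:_{T_0}g_l)$. This is a nonzero proper ideal.

We first show that $(a_N)$ is Cauchy for $\nu_J$. Let $w_0\in X_J$ have center $Q$. Since $J\subseteq Q$, \eqref{eq:stable} shows that $g_l\notin I^lR^+_Q$. By Lemma~\ref{lem:support}, some $w\in X_I$ with center in $Q$ has $w(g)<\infty$. Let $v$ and $v_0$ be the restrictions of $w$ and $w_0$ to a level so high that $g$ has constant value on $X_v$. Then $(a_N)$ is Cauchy for $\nu_v$, and hence for $\nu_{v_0}$ by Lemma~\ref{lem:izumi}. Finitely many of the sets $X_{v_0}$ cover $X_J$, which proves the assertion.

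By Lemma~\ref{lem:pro}(b), there is $m\geq 1$ with $(\ol{J^m})_\Q\subseteq\ol J+JR^+_\Q$. Subtract one late term $a_{N_0}$ from all the $a_N$, and subtract $ga_{N_0}$ from $f$. We may then assume that $a_N\in\ol{J^m}$ for $N\gg0$.

Let $T\supseteq T_0$ be a level containing $f_l$. For $N\gg0$ we have
\[
f_l-g_la_N\in I^lR^++\ol{I^N}\subseteq\ol{I^l},
\]
and so $f_l-g_l\tr_T(a_N)\in I^lT_\Q$ by \eqref{eq:trace}. Since $\tr_T(a_N)\in(\ol{J^m})_\Q$, there is $a\in\ol J$ with $\tr_T(a_N)-a\in JR^+_\Q$. Hence $f_l-g_la\in I^lR^+_\Q$. Moreover $g_l\ol J\subseteq\ol{I^l}$, so the displayed formula gives $f_l-g_la\in\ol{I^l}$. By the choice of $l$, we conclude that $f_l-g_la\in I^nR^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $S\to U_I$ is injective by Lemma~\ref{lem:pro} in positive characteristic and by Lemma~\ref{lem:support} otherwise. Lemma~\ref{lem:domain} then gives the first assertion.

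(4)$\Rightarrow$(1$'$) is the argument of \cite[Lemma 4.5]{HM}. If $ga_n\to f$ in $S$, then $(ga_n^k)_n$ is Cauchy, and its limit is $g(f/g)^k$. The implication (1$'$)$\Rightarrow$(1) is clear, and (1)$\Rightarrow$(2) is Corollary~\ref{cor:B}.

If (2) holds, then $f_n\in(g_n,I^n)R^++\ol{\m^j}$ for all $j$. By the valuative criterion, as in Lemma~\ref{lem:domain}, $f_n$ is integral over $(g_n,I^n)R^+$. This gives (3). Finally, (3)$\Rightarrow$(4) follows from Lemmas~\ref{lem:bounded}, \ref{lem:closureU} and \ref{lem:closureS}.
\end{proof}

\begin{corollary}\label{cor:closure}
The complete integral closure of $S$ in $\Frac(S)$ is $\Frac(S)\cap B$, and this ring is completely integrally closed. For $0\ne g\in S$, the ring $S$ is completely integrally closed in $S[1/g]$ if and only if $S/g$ is $I$-adically separated.
\end{corollary}

\begin{proof}
The first sentence follows from (1)$\Leftrightarrow$(2) and Corollary~\ref{cor:B}. By (1)$\Leftrightarrow$(4), $S/g$ is separated exactly when every almost integral element of $g^{-1}S$ lies in $S$. Suppose this holds. If $k\ge1$ and $f/g^k$ is almost integral, then so is $f/g$, and hence $g$ divides $f$. Induction on $k$ gives $f/g^k\in S$.
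\end{proof}

To prove Theorem A, it remains to decide when all principal ideals of $S$ are closed. In the next proposition the element $g$ is the one constructed in \cite[Section 4]{HM}, with an element of $I$ in place of $p$. Detecting non-closedness by an element that is not algebraic modulo a prime is also an idea from \cite{HM}.

\begin{proposition}\label{prop:notprimary}
If $I$ is not $\m$-primary, then $S/g$ is not $I$-adically separated for some $0\ne g\in S$.
\end{proposition}

\begin{proof}
Here $\dim(R)\ge2$. Choose a prime $Q\supseteq I$ of $R^+$ with $\dim(R^+/Q)=1$. Choose $0\ne t\in I$, and $x\in\m$ outside $Q$ and outside the minimal primes of $t$.

We construct $g_i\in R^+$ and $s_i\in R^+\setminus Q$ with $g_is_i=t^{i+1}$ and $g_{i+1}\equiv g_i$ modulo $t^i$. Let $g_1,s_1$ be the roots of $Z^2+xZ+t^2$, ordered so that $s_1\notin Q$. Given $g_i$ and $s_i$, let $h,h'$ be the roots of $Z^2+s_iZ+t$, with $h'\notin Q$. Put
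\[
g_{i+1}=g_i+t^ih,\qquad s_{i+1}=-s_ih'^2 .
\]
Then $s_ig_{i+1}=t^i(t+s_ih)=-t^ih^2$, so $g_{i+1}s_{i+1}=t^{i+2}$.

The nonunit $s_1$ lies in a height one prime of $R^+$. This prime contains $t$, so it contains neither $x$ nor $g_1=-x-s_1$. Hence $g_1\notin tR^+$, and $g=\lim g_i$ is nonzero in $S_{(t)}\subseteq S$. Note that $s_ig\in t^iS$.

The ring $V=R^+/Q$ is the valuation ring of the algebraic closure of a complete discretely valued field, so it is not complete \cite[3.4.3]{BGR}. Passing to a subsequence of a Cauchy sequence with no limit in $V$, we find $r_i\in\m^iR^+$ such that the image of the series $\sum r_is_i$ has its sum in $\widehat V\setminus V$. Let $u\in B$ be the sum of this series. Since $I\subseteq Q$, the map $B\to\widehat V$ sends $S$ into $V$, and so $u\notin S$. But $gu=\sum r_is_ig$ converges in $S$. It lies in the closure of $gS$ and not in $gS$.
\end{proof}

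The last two propositions treat the $\m$-adic completion in equal characteristic zero.

\begin{proposition}\label{prop:dim2}
If $\Q\subseteq R$ and $\dim(R)\le2$, then every principal ideal of $S_\m$ is $\m$-adically closed.
\end{proposition}

\begin{proof}
We may assume that $R$ is regular. Let $0\ne g\in S_\m$ and fix $j$. It suffices to show that for $N\gg0$, every $a\in R^+$ with $ga\in\m^NS_\m$ lies in $\m^jR^+$. For then a sequence $(a_i)$ in $R^+$ is Cauchy whenever $(ga_i)$ is.

Choose $n>\nu_\m(g)$, a level $T$ containing $g_n$, and a Rees valuation $v$ of $\m T$ with $v(g_n)<n$. Identify $\omega=\Hom_R(T,R)$ with an ideal of $T$, and for $a\in R^+$ put
\[
\mu(a)=\inf\{v(\phi(a)):\phi\in\Hom_T(R^+,\omega)\}.
\]
Then $\mu$ satisfies the ultrametric inequality. Also $\mu(g_na)=v(g_n)+\mu(a)$, and $\mu(ya)\ge i+\mu(a)$ for $y\in\m^iR^+$.

Suppose $N\ge n$ and $g_Na\in\m^NR^+$. Since $g_N-g_n\in\m^nR^+$, we get
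\[
v(g_n)+\mu(a)\ge\min\{N,\,n+\mu(a)\},
\]
and hence $\mu(a)\ge N-n$. By Lemma~\ref{lem:izumi}, the theorem of Rees and the Artin--Rees lemma, for $N\gg0$ this forces $\phi(a)\in\m^j\omega$ for all $\phi$. By adjunction, every $R$-linear map $R^+\to R$ then sends $a$ into $\m^j$. A level containing $a$ is free over $R$ because $\dim(R)\le2$, and it is a direct summand of $R^+$ by the trace. Thus $a\in\m^jR^+$.
\end{proof}

In higher dimension we exploit the classical fact that, in characteristic zero, the trace prevents $R^+$ from being Cohen--Macaulay.

\begin{proposition}\label{prop:dim3}
If $\Q\subseteq R$ and $\dim(R)\ge3$, there are $0\ne x\in R$ and $u\in S_\m[1/x]$ with $u^2\in S_\m$ and $u\notin S_\m$.
\end{proposition}

\begin{proof}
We may assume $R=\kappa[[x_1,\dots,x_d]]$, and we put $x=x_1$. We first find an integer $e$ and elements $y_n\in xR^+$ with
\begin{equation}\label{eq:yn}
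xy_n\in\m^nR^+,\qquad y_n\notin\m^eR^+\qquad\text{for all }n\ge1 .
\end{equation}
Let $R_0$ be the completed section ring of an ample line bundle on an abelian surface over $\kappa$. It is a normal local domain of dimension three that is not Cohen--Macaulay. Write it as a finite extension of $A_0=\kappa[[X_1,X_2,X_3]]$. After a general linear change of coordinates, it is \'etale over the generic point of each $V(X_i)$. Since $X_2,X_3$ is a regular sequence on $R_0$, there is $z\in R_0\setminus(X_2,X_3)$ with $X_1z\in(X_2,X_3)$. Choose $j$ with $z\notin(X_1^j,X_2,X_3)$, and put $e=2j+1$.

Consider the flat map $A_0\to R$ sending $X_1,X_2,X_3$ to $x^2,x_2^n,x_3^n$, and put $T=R_0\otimes_{A_0}R$. This ring is local, and it is a finite reflexive $R$-module. It is \'etale over the primes $(x_1),(x_2),(x_3)$. It is normal where $x_1x_2x_3\ne0$, since $A_0\to R$ is a regular map there. By Serre's criterion $T$ is a normal domain, and we regard it as a level.

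Put $y_n=xz\in T$, so that $xy_n\in(x_2^n,x_3^n)$. We have
\[
T/(x^e,x_2,\dots,x_d)=R_0/(X_1^{j+1},X_2,X_3)\ \oplus\ x\cdot R_0/(X_1^j,X_2,X_3).
\]
Hence $y_n\notin\m^eT$, and the trace gives $y_n\notin\m^eR^+$. This proves \eqref{eq:yn}. Note that $\nu_\m(y_n)\ge n-1$.

Now choose inductively $n_1<n_2<\cdots$ and levels $T_1\subseteq T_2\subseteq\cdots$ such that
\[
y_{n_i}\in T_i,\qquad\ol{\m^{n_{i+1}-1}}\cap T_i\subseteq\m^eT_i .
\]
The sums $\sigma_i=y_{n_1}+\dots+y_{n_i}$ converge to some $u\in B$, and $\tr_{T_i}(u)\equiv\sigma_i$ modulo $\m^eT_i$. Both $x(\sigma_i-\sigma_{i-1})$ and $\sigma_i^2-\sigma_{i-1}^2$ are multiples of $xy_{n_i}$. Hence $xu$ and $u^2$ lie in $S_\m$.

Suppose $u\in S_\m$, and write $u\in a+\m^eS_\m$ with $a\in R^+$. Then $\tr_{T_i}(a)\equiv\sigma_i$ modulo $\m^eT_i$. The minimal polynomial of $a$ over $K_{T_i}$ is eventually independent of $i$, and so is $\tr_{T_i}(a)$. Thus $y_{n_i}\in\m^eR^+$ for $i\gg0$, contradicting \eqref{eq:yn}.
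\end{proof}

So in this case $S_\m$ is not even integrally closed in $S_\m\otimes_{R^+}\ol K$, in contrast with the theorem of Heitmann and Ma for $\widehat{R^+}$.

\begin{proof}[Proof of Theorem A]
The ring $S$ is a domain by Theorem~\ref{thm:main}. If $I$ is not $\m$-primary, then $S$ is not completely integrally closed, by Proposition~\ref{prop:notprimary} and Corollary~\ref{cor:closure}.

Suppose $I$ is $\m$-primary, so that $S=S_\m$. If $\operatorname{char}(R/\m)>0$, then $S=B$ by Lemma~\ref{lem:pro}, and this ring is completely integrally closed by Corollary~\ref{cor:B}. If $\Q\subseteq R$ and $\dim(R)\le2$, then $S$ is completely integrally closed by Proposition~\ref{prop:dim2} and Corollary~\ref{cor:closure}. If $\Q\subseteq R$ and $\dim(R)\ge3$, it is not, by Proposition~\ref{prop:dim3}.
\end{proof}

\end{document}
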